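\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,url}

\title[Topological rigidity with arbitrary singular set]{Topological rigidity and actions\\ on contractible manifolds\\ with arbitrary singular set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{hyp}{Main Hypotheses}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{undefn}{Definition}

\newcommand{\all}{\mathrm{all}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\vc}{\mathrm{vc}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcP}{\mathcal{P}}
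\newcommand{\mcS}{\mathcal{S}}
\newcommand{\G}{\Gamma}
\newcommand{\bdry}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\TOP}{\mathrm{TOP}}
\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\midd}{mid}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\UNil}{UNil}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\begin{abstract}
Let $\G$ be a group that satisfies the Farrell--Jones Conjecture and acts effectively, properly, and cocompactly on a contractible topological manifold of dimension $n\geqslant 5$.
With no further hypothesis on the group or the action, we show that the number of such actions is $1$, $\aleph_0$, or $2^{\aleph_0}$, and we determine which.

If the nontrivial finite subgroups of $\G$ have finite normalizers, the actions are classified by a colimit of Cappell's $\UNil$-groups over all infinite dihedral subgroups.
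This removes three hypotheses from a theorem of Connolly, Davis, and Khan.
Otherwise there is a continuum of actions.
\end{abstract}
\maketitle

\section{Introduction}

\begin{undefn}
For a discrete group $\G$, consider all effective, proper, cocompact $\G$-actions on contractible topological manifolds $M$ without boundary.
Following \cite{CDK2}, their classes $[M,\G]$ under equivariant homeomorphism form the set $\mcS(\G)$.
The points with nontrivial isotropy form the \emph{singular set} $M_{sing}$, and its complement is $M_{free}$.
The orientation character of the action is written $w:\G\to\{\pm1\}$.
\end{undefn}

For torsion-free $\G$, the Borel Conjecture predicts that $\mcS(\G)$ has at most one element.
Torsion destroys this uniqueness in two ways.
Infinite dihedral subgroups contribute Cappell's $\UNil$-groups, and Connolly, Davis, and Khan \cite{CDK1,CDK2} showed that these account for all of $\mcS(\G)$ for a class of virtually torsion-free groups acting with discrete singular set.
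A singular set of positive dimension can be knotted, and Cappell, Lubotzky, and Weinberger \cite{CLW} used this to count the actions of uniform lattices in semisimple Lie groups.

Here we treat an arbitrary group and an arbitrary topological action.

\begin{thm}[Main Result]\label{thm:main}
Let $[X,\G]\in\mcS(\G)$, with $X$ of dimension $n\geqslant 5$, and put $\eps:=(-1)^n$.
\begin{enumerate}
\item
If $\G$ satisfies Hypotheses~(B) and~(FJ) below, then Wall realization induces a bijection
\[
\bdry:~\colim_{\mcD(\G)}\,\UNil_{n+\eps}(\Z;\Z,\Z)~\xrightarrow{~\approx~}~\mcS(\G).
\]
Here $\mcD(\G)$ is the category of $\G$-sets $\G/D$ with $D$ infinite dihedral.
\item
If $\G$ does not satisfy Hypothesis~(B), then $\mcS(\G)$ has cardinality $2^{\aleph_0}$.
There are already $2^{\aleph_0}$ inequivalent actions on the manifold $X$.
\end{enumerate}
\end{thm}

In part~(1), the $\UNil$-group attached to $D$ is regarded as a quotient of $L_{n+1}(\Z D,w)$.
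So the colimit is the sum of one copy of $\UNil_{n+\eps}(\Z;\Z,\Z)$ for every infinite dihedral subgroup, modulo the following relations: whenever $g^{-1}Dg\subset D'$, an element for $D$ is identified with $w(g)$ times the induced element for $D'$.
By \cite{CK,CR,CD,BR}, the group $\UNil_q(\Z;\Z,\Z)$ is
\begin{equation}\label{eq:unil}
0,\qquad 0,\qquad (\Z/2)^\infty,\qquad (\Z/2\oplus\Z/4)^\infty
\end{equation}
for $q\equiv 0,1,2,3\pmod 4$ respectively, the sums being countable.

\begin{hyp}
We consider two conditions on $\G$.
\begin{enumerate}
\item[(B)] Every nontrivial finite subgroup of $\G$ has finite normalizer.
\item[(FJ)] The Farrell--Jones assembly maps
\[
H^\G_*(E_\vc\G;\ul{\bK}_\Z)\longrightarrow K_*(\Z\G)
\quad\text{and}\quad
H^\G_*(E_\vc\G;\ul{\bL})\longrightarrow L^{-\infty}_*(\Z\G,w)
\]
are isomorphisms.
\end{enumerate}
\end{hyp}

Here $\ul{\bK}_\Z$ and $\ul{\bL}$ are the functors of \cite{DL1}, the second twisted by $w$.
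The symbols $\fin$, $\vc$, and $\all$ denote the families of finite, virtually cyclic, and all subgroups.

\begin{cor}\label{cor:trichotomy}
Let $[X,\G]\in\mcS(\G)$ with $n=\dim X\geqslant5$, and assume Hypothesis~(FJ).
Then
\[
|\mcS(\G)|=\begin{cases}
1&\text{if (B) holds, and $n\equiv0,1\!\!\pmod 4$ or $\G$ has no involution;}\\
\aleph_0&\text{if (B) holds, $n\equiv2,3\!\!\pmod 4$, and $\G$ has an involution;}\\
2^{\aleph_0}&\text{if (B) fails.}
\end{cases}
\]
\end{cor}

\begin{rem}
These statements relate to earlier work as follows.
\begin{itemize}
\item
Besides (B) and (FJ), the main theorem of \cite{CDK2} assumes: (A)~$\G$ is virtually torsion-free; (C$'$i)~$X_{free}/\G$ is homotopy equivalent to a finite complex; and (C$'$ii)~every infinite dihedral subgroup is contained in exactly one maximal one.
Theorem~\ref{thm:main}(1) needs none of the three.
Under (C$'$ii), maximal infinite dihedral subgroups are self-normalizing \cite[Lemma~5.2]{CDK2}, so each component of $\mcD(\G)$ has a terminal object.
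The colimit is then the direct sum found in \cite{CDK2}, indexed by the set $(\midd)(\G)$ of conjugacy classes of maximal infinite dihedral subgroups.

\item
Davis and L\"uck \cite{DL2} have since extended the uniqueness results of \cite{CDK2} and proved existence results.
Their groups are virtually torsion-free, their actions are conelike at the singular points, and their calculation uses (C$'$ii).

\item
For uniform lattices in semisimple Lie groups, the trichotomy is due to \cite{CLW}.
Their continuum of actions is built near a singular point at which the action is conjugate to a simplicial one.
A general topological action comes with no such point, and Theorem~\ref{thm:main}(2) is proved by a different construction.

\item
For torsion-free $\G$, Corollary~\ref{cor:trichotomy} says that closed aspherical manifolds with fundamental group $\G$ are homeomorphic.
So removing (FJ) would entail proving this form of the Borel Conjecture, which we do not do.
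According to the preprint \cite{OAI}, the corollary is false for $n=4$, even for torsion-free hyperbolic groups.
\end{itemize}
\end{rem}

Without (C$'$ii), the infinite dihedral subgroups of $\G$ can overlap in complicated ways, and one expects higher derived colimits to contribute to $L$-theory.
They could create exotic actions even for $n\equiv0,1\pmod4$.
The algebraic core of the paper is that they vanish.
For a subgroup $H$ of $\G$, write
\[
U_q(H):=H^H_q(E_\all H,E_\fin H;\ul{\bL}).
\]

\begin{thm}\label{thm:colim}
Under the hypotheses of Theorem~\ref{thm:main}(1), for every $q\in\Z$ the natural map is an isomorphism:
\[
\colim_{\G/D\in\mcD(\G)}U_q(D)~\longrightarrow~U_q(\G).
\]
\end{thm}

The next result shows that (A) and (C$'$ii) are genuine restrictions, and that the colimit cannot be replaced by the direct sum.
We do not decide whether (C$'$i) can fail.

\begin{thm}\label{thm:examples}
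There are groups satisfying the hypotheses of Theorem~\ref{thm:main}(1) of each of the following kinds.
\begin{enumerate}
\item For every $n\geqslant5$, a group that satisfies (A) and (C$'$i) but not (C$'$ii).
If $n\equiv2,3\pmod4$, the map $\bigoplus_{(\midd)(\G)}\UNil_{n+\eps}(\Z;\Z,\Z)\to\mcS(\G)$ is not injective for this group.
\item For every even $n\geqslant6$, a group that is not virtually torsion-free.
\end{enumerate}
\end{thm}

The paper is arranged as follows.
Section~\ref{sec:singular} translates Hypothesis~(B) into a property of the singular set.
Section~\ref{sec:wild} proves Theorem~\ref{thm:main}(2) by decomposition theory, and is not used afterwards.
In Section~\ref{sec:compact} we cross with a circle and embed $\mcS(\G)$ in the structure set of a compact pair.
Section~\ref{sec:unil} proves Theorem~\ref{thm:colim}.
In Section~\ref{sec:structures} we calculate the structure set and deduce Theorem~\ref{thm:main}(1) and Corollary~\ref{cor:trichotomy}.
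The examples are in Section~\ref{sec:examples}.

\section{The singular set}\label{sec:singular}

We quote three facts, none of which involves Hypothesis~(A).
\begin{itemize}
\item The fixed set of a finite $p$-group acting on a contractible manifold is nonempty and connected, and it is a point if it is compact \cite[Lemma~2.2]{CDK1}.
\item If a nontrivial finite group acts on a set, and every subgroup of prime order has exactly one fixed point, then so does the whole group \cite[Lemma~2.2]{CDK2}.
\item A proper cocompact $\G$-manifold with discrete singular set is $\G$-homotopy equivalent to a $\G$-CW complex \cite[Proposition~2.5]{CDK2}.
\end{itemize}

\begin{prop}\label{prop:singular}
Let $[M,\G]\in\mcS(\G)$.
\begin{enumerate}
\item If (B) fails, then for some subgroup $P$ of prime order, $M^P$ is a connected set with more than one point.
\item If (B) holds, then every nontrivial finite subgroup fixes exactly one point, $M_{sing}$ is closed and discrete, and $M$ is a model for $E_\fin\G$.
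The dimension of $M$ and the character $w$ depend only on $\G$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose $M^P$ is a point for all $P$ of prime order.
Then every nontrivial finite subgroup has a unique fixed point.
Its normalizer fixes that point, so it is finite.
This proves~(1).

Now assume (B), and let $P$ have prime order.
Choose a compact set $K$ with $\G K=M$.
By properness, only finitely many conjugates $g_i^{-1}Pg_i$ fix a point of $K$.
If $\gamma k\in M^P$ with $k\in K$, then $\gamma^{-1}P\gamma=g_i^{-1}Pg_i$ for some $i$, so $\gamma\in N_\G(P)g_i$.
Hence $M^P$ is a closed subset of the compact set $\bigcup_iN_\G(P)g_iK$, and so it is a point.
Thus every nontrivial finite subgroup fixes exactly one point.
By properness, a compact set contains only finitely many singular points.
The third fact above now shows that $M$ models $E_\fin\G$.

Any two models are $\G$-homotopy equivalent, and $\G$-maps between proper cocompact $\G$-spaces are proper.
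So the graded $\G$-module $H^*_c(M;\Z)$ does not depend on $M$.
It determines $\dim M$ and $w$.
\end{proof}

Under Hypothesis~(B), let $\G_1,\dots,\G_m$ be the isotropy groups of a set of representatives for the finitely many singular orbits of $X$.
We write $\Wh_1$ for the Whitehead group, $\Wh_0$ for the reduced projective class group, and $\Wh_q=K_q$ of the integral group ring for $q<0$.

\begin{lem}\label{lem:groups}
Let $[X^n,\G]\in\mcS(\G)$ with $n\geqslant 5$, and assume (B).
\begin{enumerate}
\item Every infinite virtually cyclic subgroup is infinite cyclic or infinite dihedral.
\item Two involutions generate an infinite dihedral group if and only if their fixed points are different.
Every infinite dihedral subgroup has trivial centralizer.
\item Every involution $a$ has $w(a)=\eps$. If $n$ is odd, every $\G_j$ has order two.
\item If (FJ) holds, then $\bigoplus_j\Wh_q(\G_j)\to\Wh_q(\G)$ is an isomorphism for $q\leqslant1$.
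\end{enumerate}
\end{lem}

\begin{proof}
(1) Such a subgroup maps onto $C_\infty$ or $D_\infty$ with finite kernel.
The kernel is trivial by (B).

(2) The group generated by two involutions is finite if and only if it fixes a point.
An element centralizing an infinite dihedral group therefore fixes two different points, so it is trivial.

(3) Let $P\subset\G_x$ have prime order.
It acts freely on the manifold $X-\{x\}$, which has the homology of $S^{n-1}$.
The Gysin sequence gives $H^i(P;\Z^w)\cong H^{i+n}(P;\Z)$ for large $i$.
Hence $w|_P$ is trivial if and only if $n$ is even.
Both claims follow.

(4) A nontrivial finite subgroup with fixed point $x$ lies in a unique maximal finite subgroup, namely $\G_x$, and $\G_x$ is its own normalizer.
For groups with this property that satisfy the $K$-theoretic Farrell--Jones Conjecture, the assertion is \cite[Theorem~5.4]{CDK2}.
\end{proof}

\section{From a non-discrete singular set to wild actions}\label{sec:wild}

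Throughout this section $n\geqslant5$.
We place a wild Cantor set in the free part, join it to the singular set by a family of arcs, and collapse the arcs.
The resulting actions are distinguished by the fundamental group of the free part.
Producing uncountably many actions from decomposition spaces goes back to Bing \cite{Bing} and Alford \cite{Alford}, and Lininger \cite{Lininger} used wild Cantor sets to produce involutions of spheres.

We use Edwards' theorem in the following form.
Its hypothesis is equivalent to the disjoint discs property of $M'$, because maps of discs can be approximately lifted through cell-like maps; see \cite[\S\S16, 24]{Daverman}.

\begin{thm}[Edwards]\label{thm:edwards}
Let $q:M\to M'$ be a proper surjection with cell-like point inverses, from an $n$-manifold onto a finite-dimensional metric space.
Suppose that, for all $f_1,f_2:D^2\to M$, the maps $qf_1$ and $qf_2$ can be approximated arbitrarily closely by maps with disjoint images.
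Then $M'$ is homeomorphic to $M$.
\end{thm}

For an involution $t$ in a group, let $\mcP(t)$ be the set of odd primes $p$ such that $t$ lies in a dihedral subgroup of order $2p$.

\begin{lem}\label{lem:cantor}
For every infinite set $\mcP$ of odd primes, there are a Cantor set $C\subset S^n$ and an involution $t\in\pi_1(S^n-C)$ with $\mcP(t)=\mcP$.
\end{lem}

\begin{proof}
\emph{The groups.}
Enumerate $\mcP$ as $p_j=2k_j+1$ for $j\geqslant1$.
The binary icosahedral group $A_0=\langle x,y\mid x^3=y^5=(xy)^2\rangle$ has a unique involution $t=x^3$.
Obtain $A_j$ from $A_{j-1}$ by adding a generator $z$ and the relation
\[
tz^{k}t^{-1}=z^{k+1},\qquad k=k_j.
\]
Since $t^2=1$, this gives $z^{k^2}=z^{(k+1)^2}$.
So the relation is equivalent to the two relations $z^{p_j}=1$ and $tzt^{-1}=z^{-1}$.
Thus $A_j$ is the amalgamated product, along $\langle t\rangle$, of $A_{j-1}$ and the dihedral group of order $2p_j$.
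The presentation of each $A_j$ has a square matrix of exponent sums, of determinant $\pm1$.
Triangulating the presentation complexes, we obtain finite acyclic $2$-complexes $Q_0\subset Q_1\subset\cdots$ with $\pi_1Q_j=A_j$.

\emph{The building blocks.}
Embed the $Q_j$ compatibly in $\R^n\subset S^n$ by putting their vertices in general position.
Let $N_j$ be a regular neighborhood of $Q_j$, with boundary $\Sigma_j$.
Since $Q_j$ has codimension at least three, $\pi_1\Sigma_j=A_j$ and $E_j:=S^n-\Int N_j$ is simply connected.
By Alexander duality $E_j$ is contractible.
These are Newman's manifolds \cite{Newman}.

A small generic translate $Q_j'$ of $Q_j$ lies in $\Int N_{j+1}-Q_{j+1}$.
Remove from $N_{j+1}$ the interiors of small disjoint regular neighborhoods of $Q_j'$ and $Q_{j+1}$, and call the result $T_j$.
Its boundary consists of one copy of $\Sigma_j$ and two copies of $\Sigma_{j+1}$.
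By general position $\pi_1T_j=A_{j+1}$.
The copies of $\Sigma_{j+1}$ induce isomorphisms on $\pi_1$, and $\Sigma_j$ induces the inclusion $A_j\subset A_{j+1}$.

Attach $E_{j+1}$ to one copy of $\Sigma_{j+1}$.
By van Kampen's theorem,
\begin{equation}\label{eq:half}
T_j\cup E_{j+1}\text{ is simply connected, whichever copy is used.}
\end{equation}
Attaching $E_{j+1}$ to both copies gives a simply connected manifold $E_j'$ with boundary $\Sigma_j$.
It is the exterior of an acyclic complex in the double of $E_{j+1}$, which is a homology sphere.
So $E'_j$ is contractible.
Then $E_j\cup_{\Sigma_j}E_j'$ is a homotopy sphere, hence the boundary of an $(n+1)$-disc.
The $h$-cobordism theorem, applied to this disc, gives a homeomorphism relative to $\Sigma_j$:
\[
E_j~\cong~E_{j+1}\cup T_j\cup E_{j+1}.
\]
Call these two copies of $E_{j+1}$ the left and right children of $E_j$.

\emph{The Cantor set.}
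Iterating, we obtain $E_0=J_0\supset J_1\supset\cdots$, where $J_{j+1}\subset\Int J_j$ and $J_j$ is a disjoint union of $2^j$ copies of $E_j$.
The components of $J:=\bigcap J_j$ are cell-like.
Let $q:S^n\to S'$ collapse each of them to a point.
Then $C:=q(J)$ is a Cantor set, and $S'$ is a finite-dimensional compact metrizable space.

Let $f_1,f_2:D^2\to S^n$ be given.
Choose $j$ so large that the components of $J_j$ have small images in $S'$.
The preimage under $f_1$ of the union of their left children has a polyhedral neighborhood $R$ with $f_1(R)\subset\Int J_j$.
By \eqref{eq:half}, we can redefine $f_1$ on $R$, relative to its frontier and within the same components of $J_j$, so that it misses all left children.
In the same way make $f_2$ miss all right children.
A further small move makes the two images disjoint.
Now $qf_1$ and $qf_2$ have disjoint images, and they have moved only slightly.
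So $S'\cong S^n$ by Theorem~\ref{thm:edwards}.

Finally, $S'-C=S^n-J$ is a tree of spaces, made of $N_0$ and copies of the $T_j$, and its edge groups inject.
Following a ray in the tree embeds $\bigcup A_j$ in $\pi_1(S'-C)$, so $\mcP\subset\mcP(t)$.
Every finite subgroup of $\pi_1(S'-C)$ is conjugate into a copy of some $A_j$.
Hence it embeds in $A_0$ or in a dihedral group of order $2p$ with $p\in\mcP$.
As $A_0$ has only one involution, $\mcP(t)\subset\mcP$.
\end{proof}

Next we construct the arcs, assuming nothing about how the singular set is embedded.
Write $I=[0,1]$.

\begin{lem}\label{lem:arcs}
Let $[X^n,\G]\in\mcS(\G)$, and suppose (B) fails.
There are a nontrivial finite subgroup $H$, a Cantor set $K\subset X$, and a locally flat closed $n$-ball $B\subset X_{free}$ with pairwise disjoint translates, such that:
\begin{enumerate}
\item every point of $K$ has isotropy group $H$, and $\gamma K\cap K=\varnothing$ for $\gamma\notin H$.
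\end{enumerate}
Moreover, for every Cantor set $C\subset\Int B$ there is a map $\phi:K\times I\to X$ such that:
\begin{enumerate}
\setcounter{enumi}{1}
\item $\phi(\cdot,0)$ is the inclusion, and $\phi(\cdot,1)$ is a homeomorphism onto $C$;
\item $\phi$ sends $K\times(0,1)$ into $X_{free}-\G C$, and the composite $K\times(0,1)\to X/\G$ is injective;
\item for each $s<1$, the maps $D^2\to X$ that miss $\phi(K\times[0,s])$ are dense.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a chart $\R^n\subset X$ meeting the fixed set given by Proposition~\ref{prop:singular}(1).
Then $\Sigma:=X_{sing}\cap\R^n$ is uncountable and closed in $\R^n$.
It is nowhere dense, by Newman's theorem on periodic homeomorphisms.
There is a point $y\in\R^n-\Sigma$ such that uncountably many rays from $y$ meet $\Sigma$.
Indeed, if a first choice of $y$ fails, then some line contains uncountably many points of $\Sigma$, and any $y\notin\Sigma$ off that line will do.
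Let $B$ be a small round ball about $y$.

The set $\{x\in\Sigma\mid[y,x)\cap\Sigma=\varnothing\}$ is an uncountable $G_\delta$.
Since $\G$ is countable, some finite $H\neq1$ is the isotropy group of uncountably many of its points.
These points form a Borel set, which therefore contains a Cantor set $K$.
By properness, we can shrink $K$ so that (1) holds.

For $v\in\R^n$, let $Z$ be the union of the countably many affine $2$-planes spanned by points of $\Q^n+v$.
For almost every $v$, the set $Z$ misses a given countable dense subset of $K$.
Then $K-Z$ is a dense $G_\delta$ in $K$, so it contains a Cantor set.
We may therefore assume $K\cap Z=\varnothing$.

Choose a homeomorphism $h:K\to C$.
Let $\phi_0(x,\cdot)$ run linearly from $x$ to $y$, and then from $y$ to $h(x)$.
Let $\mcF$ be the complete metric space of all maps $\phi:K\times I\to\R^n$ with
\[
|\phi(x,s)-\phi_0(x,s)|~\leqslant~s(1-s)\operatorname{dist}(\phi_0(x,s),\Sigma).
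\]
Every $\phi\in\mcF$ satisfies (2) and sends $K\times(0,1]$ into $X_{free}$.

Let $A\subset K\times(0,1)$ be compact, and let $T\subset\R^n$ be closed with $\dim T\leqslant2$.
We claim that any $\phi\in\mcF$ has an arbitrarily small perturbation in $\mcF$, supported near $A$, for which $\phi(A)$ lies in a finite union of polygonal arcs missing $T$.
First move $\phi$ slightly toward $\phi_0$ near $A$, so that the defining inequality is strict there.
Next approximate $\phi$ by a map that is locally constant in the $K$-coordinate, and thus consists of finitely many paths.
Since $T$ is nowhere dense and separates no connected open set, these paths can be approximated by polygonal paths missing $T$.
Interpolating with a cutoff function proves the claim.

By the claim, the condition that $\phi(A)$ miss a given plane of $Z$, or a given translate $\gamma C$, is open and dense in $\mcF$.
So is the condition $\phi(A)\cap\gamma\phi(A')=\varnothing$, for disjoint compact sets $A,A'\subset K\times(0,1)$: apply the claim first to $A'$, and then to $A$ with $T=\gamma\phi(A')\cap\R^n$.
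Let $A$ and $A'$ range over the closures of a countable basis.
Baire's theorem gives a map $\phi$ that satisfies (3) and has $\phi(K\times[0,1))\cap Z=\varnothing$.

For (4), approximate a given disc, on a polyhedral neighborhood of the preimage of the compact set $\phi(K\times[0,s])$, by a piecewise linear map with vertices in $\Q^n+v$.
That part of the disc then lies in $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let $\mcP$ be an infinite set of odd primes.
Identify $\Int B$ with the complement of a point in $S^n$, and let $C\subset\Int B$ be the Cantor set of Lemma~\ref{lem:cantor}.
Take $\phi$ as in Lemma~\ref{lem:arcs}.

For $x\in K$, the set $H\phi(\{x\}\times I)$ is a star: it consists of $|H|$ arcs that meet only at $x$, and its tips form an $H$-orbit in $\G C$.
By (1)--(3), these stars and their translates are pairwise disjoint or equal.
Their union is a closed subset of $X$, with a proper equivariant retraction onto $\G K$ whose point inverses are the stars.
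Let $q:X\to X_\mcP$ collapse every star to a point.
Then $q$ is proper and cell-like.
The space $X_\mcP$ is metrizable and finite-dimensional, being the union of a closed $0$-dimensional set and an open $n$-manifold.
The induced $\G$-action on it is effective, proper, and cocompact.

By (4), general position, and Baire's theorem, there is a dense set of pairs of maps $f_1,f_2:D^2\to X$ such that both miss $\G\phi(K\times[0,1))$ and
\[
\gamma f_1(D^2)\cap f_2(D^2)=\varnothing\quad\text{for all }\gamma\in\G.
\]
Such discs meet stars only at their tips, and all tips of one star lie in one orbit.
So $qf_1$ and $qf_2$ have disjoint images.
Theorem~\ref{thm:edwards} shows that $X_\mcP$ is homeomorphic to $X$.
In particular $[X_\mcP,\G]\in\mcS(\G)$.

The free part of $X_\mcP$ is obtained from $X^\circ:=X_{free}-\G C$ by deleting the closed subset $\G\phi(K\times(0,1))$.
Paths and discs can be moved off this subset by arbitrarily small moves, so deleting it changes neither $\pi_0$ nor $\pi_1$.
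By van Kampen's theorem along $\bdry B$, the group $\pi_1(B-C)=\pi_1(S^n-C)$ is a free factor of the fundamental group of a component of $X^\circ$.
A finite subgroup that meets a free factor nontrivially is contained in it.
Hence the fundamental group of some component of $(X_\mcP)_{free}$ contains an involution $t$ with $\mcP(t)=\mcP$.

For any one action $M$, the manifold $M_{free}$ has countably many components, each with countable fundamental group.
So only countably many sets $\mcP(t)$ arise from $M$.
Therefore the function $\mcP\mapsto[X_\mcP,\G]$ is countable-to-one, and its image has cardinality $2^{\aleph_0}$.
Conversely, there are at most $2^{\aleph_0}$ second countable manifolds, and a countable group has at most $2^{\aleph_0}$ actions on each.
\end{proof}

\section{Reduction to surgery on a compact pair}\label{sec:compact}

In Sections~\ref{sec:compact}--\ref{sec:structures} we fix $[X^n,\G]\in\mcS(\G)$ with $n\geqslant5$, and we assume (B) and (FJ).
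For $[M,\G]\in\mcS(\G)$, put $M_0:=M_{free}/\G$.
This $n$-manifold has fundamental group $\G$.
It has $m$ ends, with stable fundamental groups $\G_1,\dots,\G_m$.
The ends are tame, by \cite[Propositions~2.6, 2.14, 3.6]{Quinn}; see the proof of \cite[Proposition~2.5]{CDK2}.

We do not know that these ends have collars.
So we multiply by a circle, a device familiar from \cite{Siebenmann1} and \cite{PR}.

\begin{undefn}
A \emph{completion} of $M$ is a compact $(n+1)$-manifold $Y_M$ with interior $M_0\times S^1$.
Its universal cover $\wt Y_M$ has interior $M_{free}\times\R$ and deck group $G:=\G\times\Z$.
A map, homotopy, or cobordism is \emph{marked} if it is covered by an equivariant one between the given covers.
\end{undefn}

Multiplying by $S^1$ kills the obstruction to collaring a tame end.
Since $n+1\geqslant6$, completions exist by Siebenmann's theorem \cite{Siebenmann1,KS}.
The \emph{$k$-fold cover} of a completion means the one corresponding to $\G\times k\Z$.
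After rescaling the circle, it is again a completion of $M$.

\begin{lem}\label{lem:completion}
The components $\bdry_x\wt Y_M$ of $\bdry\wt Y_M$ are indexed by the points $x\in M_{sing}$, and have stabilizers $\G_x\times\Z$.
Each is homotopy equivalent to $S^{n-1}$, and their inclusions induce a homotopy equivalence $\bigvee_x S^{n-1}\simeq\wt Y_M$.
Any two completions of $M$ are related by a marked $h$-cobordism of pairs.
\end{lem}

\begin{proof}
Consider the end of $M_0\times S^1$ belonging to the orbit of $x$.
In the universal cover, the sets $(U-\{x\})\times\R$, for $U$ a small round ball about $x$, are mutually cofinal with the lifted collar neighborhoods of one boundary component.
In both systems all inclusions are homotopy equivalences.
So this component is homotopy equivalent, within $\wt Y_M$, to a small sphere about $x$.
Since $M$ is contractible, $M_{free}$ is simply connected and these spheres form a basis of its reduced homology.
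This gives the wedge decomposition.

Given two completions $Y_1$ and $Y_2$, shrink $Y_1$ along a collar into the common interior.
The region $Y_2-\Int Y_1$ is an invertible cobordism, hence an $h$-cobordism.
So $Y_2\times I$ is an $h$-cobordism of pairs from $Y_1\times\{0\}$ to $Y_2\times\{1\}$.
\end{proof}

The next lemma replaces the passage from equivariant to isovariant maps in \cite[Section~3]{CDK2}, which uses a torsion-free subgroup of finite index.

\begin{lem}\label{lem:unique}
Let $Y'$ and $Y$ be completions of two elements of $\mcS(\G)$.
There is a marked map of pairs $(Y',\bdry Y')\to(Y,\bdry Y)$, unique up to marked homotopy of pairs.
It is a homotopy equivalence of pairs.
\end{lem}

\begin{proof}
Replace $(Y',\bdry Y')$ by a homotopy equivalent finite CW pair.
We construct a $G$-map $\wt Y'\to\wt Y$ cell by cell, sending each boundary component into the boundary component with the same stabilizer.
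All the targets are $(n-2)$-connected.
Let $\pi_i$ be the coefficient system that assigns to a boundary cell the $i$th homotopy group of its target component, and to any other cell the group $\pi_i\wt Y$.
Let $\mcH^*(\pi_i)$ be the cohomology of the equivariant cochains.
The obstructions to existence lie in $\mcH^{i+1}(\pi_i)$, and those to uniqueness lie in $\mcH^i(\pi_i)$, for $i\geqslant n-1$.

There is an exact sequence
\[
\cdots\to\mcH^d(\pi_i)\to\bigoplus_jH^d(\bdry_jY';A_j)\xrightarrow{~\delta~}H^{d+1}(Y',\bdry Y';\pi_i\wt Y)\to\mcH^{d+1}(\pi_i)\to\cdots,
\]
where $A_j$ is the $i$th homotopy group of the component of $\bdry\wt Y$ stabilized by $\G_j\times\Z$.
Hence $\mcH^d=0$ for $d>n+1$, and we may assume $i\leqslant n+1$.
Then $i\leqslant2n-4$, because $n\geqslant5$.
In this range the $i$th homotopy group of a wedge of $(n-1)$-spheres is the direct sum of those of the spheres.
So, by Lemma~\ref{lem:completion},
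\[
\pi_i\wt Y=\bigoplus_j\operatorname{Ind}_{\G_j\times\Z}^GA_j.
\]
Poincar\'e--Lefschetz duality identifies $\delta$, up to sign, with the inclusion-induced map
\[
\bigoplus_jH_{n-d}(\bdry_jY';A_j\otimes\Z^w)\longrightarrow H_{n-d}(Y';\pi_i\wt Y\otimes\Z^w).
\]
For $d\geqslant2$ both sides are group homology, since the universal covers are $(n-2)$-connected.
The map is then an isomorphism, by Shapiro's lemma.
Thus $\mcH^d(\pi_i)=0$ for $d\geqslant3$, and all obstructions vanish.

There is also a marked map in the opposite direction.
By uniqueness, both composites are homotopic to the identity.
\end{proof}

Fix a completion $Y$ of $X$.
Let $\mcS^h_\TOP(Y,\bdry Y)$ be the set of homotopy equivalences of pairs from compact manifolds to $(Y,\bdry Y)$, modulo $h$-cobordism of pairs.
Lemmas~\ref{lem:completion} and~\ref{lem:unique} give a well-defined function
\[
\Theta:\mcS(\G)\longrightarrow\mcS^h_\TOP(Y,\bdry Y);\qquad[M,\G]\longmapsto[Y_M\to Y].
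\]

To show that $\Theta$ loses nothing, we use Siebenmann's proper $s$-cobordism theorem \cite{Siebenmann2}, which holds topologically by \cite[Essay~III]{KS}.
For the manifold $M_0$, it says that a proper $h$-cobordism is a product if its torsion vanishes, and that the torsion lies in the middle term of an exact sequence
\[
\bigoplus_j\Wh_1(\G_j)\to\Wh_1(\G)\to\Wh^{prop}(M_0)\to\bigoplus_j\Wh_0(\G_j)\to\Wh_0(\G).
\]
So, by Lemma~\ref{lem:groups}(4),
\begin{equation}\label{eq:proper}
\text{every proper $h$-cobordism on $M_0$ is a product.}
\end{equation}

\begin{prop}\label{prop:theta}
The function $\Theta$ is injective.
\end{prop}

\begin{proof}
Suppose $\Theta[M,\G]=\Theta[M',\G]$.
Then there is a marked $h$-cobordism of pairs $(W,V)$ from $Y_M$ to $Y_{M'}$.

\emph{Step 1: there is a marked homeomorphism $M_0\times S^1\cong M'_0\times S^1$.}
An $h$-cobordism of dimension at least six, with one of its two ends deleted, is a half-open collar.
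So attaching an $h$-cobordism to the boundary of a completion of $M$ gives another completion of $M$.
Replacing $Y_M$ by $Y_M\cup V$, we may regard $W$ as an $h$-cobordism relative to the boundary.
Its torsion lies in
\[
\Wh_1(G)=\Wh_1(\G)\oplus\Wh_0(\G)\oplus NK_1(\Z\G)\oplus NK_1(\Z\G).
\]
By Lemma~\ref{lem:groups}(4) and naturality, the first two summands come from the boundary, that is, from $\bigoplus_j\Wh_1(\G_j\times\Z)$.
The transfer to the $k$-fold cover preserves the property of coming from the boundary.
An element of one of the last two summands has the form $[1-\nu z^{\pm1}]$, where $\nu$ is a nilpotent matrix over $\Z\G$ and $z$ generates $\Z$.
Its transfer is $[1-\nu^kz^{\pm k}]$, which is zero for large $k$.

Thus, after passing to a finite cover, the torsion of $W$ comes from the boundary.
Since $h$-cobordisms are classified by their torsions, $W$ is then a product outside a collar of $\bdry Y_M$.
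Hence $Y_{M'}$ is obtained from $Y_M$ by replacing a collar with an $h$-cobordism.
This does not change the interior.

\emph{Step 2: there is a marked homeomorphism $M_0\cong M_0'$.}
By Step~1, a single manifold $N$ has two product structures, $M_0\times\R$ and $M'_0\times\R$, with the same action of $\Z$.
A closed subset of $N$ projects properly to $M_0$ if and only if it projects properly to $N/\Z$, and the same holds for $M_0'$.
So the graph of a continuous function on $M_0$ projects properly to $M_0'$.
It therefore lies strictly between the graphs of two continuous functions on $M_0'$.
The same is true with $M_0$ and $M_0'$ interchanged.
Both kinds of graph separate $N$, and in both cases the upper side is the one containing all large positive translates of any given point.
So we can choose graphs
\[
A_{-1}<B_{-1}<A_0<B_0<A_1<B_1,
\]
where the $A_i$ are graphs over $M_0$ and the $B_i$ are graphs over $M_0'$.

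Write $[A,B]$ for the closed region between two graphs.
The regions $[A_i,A_{i+1}]$ and $[B_i,B_{i+1}]$ are products.
The product structure on $[B_0,B_1]$ gives a proper retraction $[A_0,A_1]\to[A_0,B_0]$.
Composing it with the deformation of $[A_0,A_1]$ onto $A_0$ shows that $A_0$ is a proper deformation retract of $[A_0,B_0]$.
Symmetrically, so is $B_0$.
Therefore $[A_0,B_0]$ is a marked proper $h$-cobordism from $M_0$ to $M_0'$, and \eqref{eq:proper} applies.

\emph{Step 3.}
We now have a $\G$-homeomorphism $M_{free}\to M'_{free}$.
The space $M$ can be recovered from the covering $M_{free}\to M_0$.
Indeed, the singular points correspond to nested systems of components of the preimages of neighborhoods of the ends of $M_0$, and these components form bases of punctured neighborhoods.
So the homeomorphism extends to a $\G$-homeomorphism $M\to M'$.
\end{proof}

\section{Calculation of the $\UNil$ term}\label{sec:unil}

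Let $D=D_\infty$ be the group generated by the reflections $r_i$ of $\R$ in the integers $i$, with $w(r_i)=\eps$.
Its groups $\Wh_q$ vanish for $q\leqslant1$, so its $L$-groups need no decoration.
By Cappell's theorem \cite{Cappell} (compare \cite[Lemma~4.6]{CDK1}), the assembly map $H^D_q(\R;\ul\bL)\to L_q(\Z D,w)$ is injective, and its image $I_q$ has the complement $\UNil_q(\Z;\Z^\eps,\Z^\eps)$.
Thus
\begin{equation}\label{eq:cappell}
U_q(D)=L_q(\Z D,w)/I_q\cong\UNil_q(\Z;\Z^\eps,\Z^\eps)\cong\UNil_{q-1+\eps}(\Z;\Z,\Z).
\end{equation}
By \eqref{eq:unil}, $4U_q(D)=0$.

We first describe $\mcD(\G)$ in terms of a monoid.
Let $\mcM$ be the monoid of injective endomorphisms of $D$, modulo inner automorphisms.
For $k\geqslant1$ define
\[
v_k(r_i):=r_{ki},\qquad\sigma(r_i):=r_{1-i}.
\]
An injection sends $(r_0,r_1)$ to a pair $(r_i,r_j)$ with $i\neq j$.
Its class is determined by $|i-j|$ and the parity of $i$.
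So the distinct elements of $\mcM$ are the $v_k$ and the $\sigma v_k$, and
\[
v_kv_l=v_{kl},\qquad\sigma^2=1,\qquad v_2\sigma=v_2,\qquad v_k\sigma=\sigma v_k\quad(k\text{ odd}).
\]
Let $\mcM_2$ be the submonoid generated by $\sigma$ and $v_2$.
Then $R:=\Z[\mcM]$ is a polynomial ring over $R_0:=\Z[\mcM_2]$, in central variables $v_p$ indexed by the odd primes.

Let $\Omega$ be the set of conjugacy classes of injections $D\to\G$.
It is a right $\mcM$-set.
Its elements are the conjugacy classes $[a,b]$ of ordered pairs of involutions whose product has infinite order, and
\[
[a,b]\sigma=[b,a],\qquad[a,b]v_k=[a,(ba)^ka].
\]
Given injections $\alpha,\beta:D\to\G$, a $\G$-map $\G/\alpha(D)\to\G/\beta(D)$ is a coset $g\beta(D)$ such that $g^{-1}\alpha g=\beta\mu$ for some injection $\mu:D\to D$.
The coset determines the class of $\mu$ in $\mcM$.
Conversely this class determines the coset, since $\alpha(D)$ has trivial centralizer by Lemma~\ref{lem:groups}(2).
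So $\mcD(\G)$ is equivalent to the category with object set $\Omega$ and one morphism $\omega\mu\to\omega$ for each $(\omega,\mu)\in\Omega\times\mcM$.
Comparing bar complexes, for every left $R$-module $P$ the derived colimits are
\begin{equation}\label{eq:tor}
H_i(\mcD(\G);P)\cong\Tor_i^R(\Z\Omega,P).
\end{equation}

By a \emph{component} of a set with a monoid action we mean a class of the equivalence relation generated by $\omega\sim\omega\mu$.

\begin{lem}\label{lem:omega}
\mbox{}
\begin{enumerate}
\item Each $\mcM_2$-component of $\Omega$ is a direct limit of a sequence of free $\mcM_2$-sets on one generator.
In particular $\Z\Omega$ is flat over $R_0$.
\item If $k$ and $l$ are odd, and $\omega v_k$ and $\omega v_l$ lie in the same $\mcM_2$-component, then $k=l$.
\end{enumerate}
\end{lem}

\begin{proof}
We begin with three observations.

(a) \emph{If $\omega v_k=\omega v_l$, then $k=l$.}
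Write $\omega=[a,b]$.
Some $g$ centralizes $a$ and conjugates $(ba)^k$ to $(ba)^l$.
By (B) it has finite order $N$.
Hence $k^N=l^N$.

(b) \emph{The element $v_2$ acts injectively.}
Suppose $[a,b]v_2=[a',b']v_2$.
After conjugation, $a'=a$ and $b'ab'=bab$.
Then both $b$ and $b'$ interchange $a$ and $bab$ by conjugation.
So $bb'$ centralizes an infinite dihedral group, and $b=b'$.

(c) \emph{The fixed set of $\sigma$ is $\Omega v_2$.}
One inclusion follows from $v_2\sigma=v_2$.
Conversely, suppose conjugation by $g$ interchanges $a$ and $b$.
Then $g^2$ centralizes $\langle a,b\rangle$, so $g$ is an involution.
Also $(ga)^2=ba$ has infinite order, and $[a,b]=[a,g]v_2$.

By (a) and (b), the action of $v_2$ partitions $\Omega$ into bi-infinite lines and rays $\{\eta v_2^i\mid i\geqslant0\}$ with $\eta\notin\Omega v_2$.
By (c), $\sigma$ permutes the initial points of the rays without fixed points, and fixes everything else.
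So an $\mcM_2$-component is either a pair of rays or a line.
A pair of rays is a free $\mcM_2$-set on either initial point.
A line is the direct limit of copies of $\mcM_2$ under left multiplication by $v_2$.
This proves~(1).

For (2), if $\omega v_k$ and $\omega v_l$ lie on the same line or ray, then (a) shows that $k/l$ is a power of two, so $k=l$.
Otherwise $\omega v_k=\eta v_2^i$ and $\omega v_l=\eta\sigma v_2^j$, and by symmetry we may take $i\leqslant j$.
Multiply the first equation by $v_l$ and the second by $v_k$, and cancel $v_2^i$ using (b).
This gives
\[
\eta v_l=\eta\sigma v_{k'},\qquad k'=2^{j-i}k.
\]
If $k'$ is even, multiplying by $\sigma$ gives $\eta\sigma v_l=\eta\sigma v_{k'}$, which contradicts (a).
So $k'=k$, and multiplying by $\sigma$ gives $\eta\sigma v_l=\eta v_k$.
Then $\eta v_{l^2}=\eta\sigma v_kv_l=\eta v_{k^2}$, and (a) gives $k=l$.
\end{proof}

From now on let $P$ be either $U_q(D)/2U_q(D)$ or $2U_q(D)$.
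These groups are killed by $2$, so the signs that $w$ introduces into conjugation maps can be ignored.
Induction makes $P$ a left $R$-module.
Let $F_k$ be the transfer on $L_q(\Z D,w)$ along $v_k:D\to D$.
The operators $v_k$ and $F_k$ are modeled on the Verschiebung and Frobenius operators on Nil-groups; compare \cite{CK,CD}.

\begin{lem}\label{lem:transfer}
\mbox{}
\begin{enumerate}
\item For an odd prime $p$, the transfer $F_p$ acts on $P$, and $F_pv_p=1$.
It commutes with $\sigma$, and with $v_l$ for $l$ prime to $p$.
\item If $\eps=+1$, then $F_2$ acts on $P$, and $F_2^iv_2^i=1+\sigma$ for all $i\geqslant1$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the double coset formula.
Elements induced from finite or infinite cyclic subgroups lie in $I_q$, since the assembly maps of these subgroups are isomorphisms.
Put $D_k:=v_k(D)$.
The reflections in $gD_pg^{-1}$ are the $r_i$ with $i\equiv g(0)\pmod p$.
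So $D_p\cap gD_pg^{-1}$ is cyclic for $g\notin D_p$.
Therefore
\begin{equation}\label{eq:FV}
F_pv_pu-u\in I_q\quad\text{for all }u\in L_q(\Z D,w).
\end{equation}

We must check that the transfers preserve $I_q$.
Let $I^0_q\subset I_q$ be generated by the elements induced from finite subgroups.
Every $F_k$ preserves $I_q^0$.
The cell structure of $\R$ identifies $I_q/I^0_q$ with the kernel of
\[
L_{q-1}(\Z)\longrightarrow L_{q-1}(\Z C_2,\eps)\oplus L_{q-1}(\Z C_2,\eps).
\]
For $\eps=+1$ this kernel is zero, so every $F_k$ preserves $I_q$.
In general, $v_p$ is covered by the map $x\mapsto px$ of $\R$, which stretches one edge over $p$ edges.
So $v_p$ acts on $I_q/I_q^0$ by a sum of $p$ signs, an odd integer $e$.
For $u\in I_q$ we get $eF_pu\in F_pv_pu+I^0_q$, and this lies in $I_q$ by \eqref{eq:FV}.
Since $4U_q(D)=0$, it follows that $F_pu\in I_q$.

Now \eqref{eq:FV} gives $F_pv_p=1$ on $P$.
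The relation $\sigma v_p=v_p\sigma$ gives $F_p\sigma=\sigma F_p$.
For $l$ prime to $p$ we have $D=D_pD_l$ and $D_p\cap D_l=D_{pl}$, so $F_pv_l=v_lF_p$.

For (2), the subgroup $D_2$ is normal, and conjugation by $r_1$ interchanges its generators $r_0$ and $r_2$.
So $F_2v_2=1+\sigma$.
The subgroup $D_2\cap\sigma(D_2)$ is cyclic, so $F_2\sigma v_2=0$ on $P$.
Hence $F_2(1+\sigma)v_2=1+\sigma$, and the claim follows by induction on $i$.
\end{proof}

\begin{prop}\label{prop:tor}
We have $\Tor_i^R(\Z\Omega,P)=0$ for all $i>0$.
\end{prop}

\begin{proof}
Let $R_r$ be obtained from $R_0$ by adjoining the variables $v_p$ for the first $r$ odd primes.
Since $R=\bigcup R_r$, it suffices to prove the vanishing over every $R_r$.
For $r=0$ it is Lemma~\ref{lem:omega}(1).

Write $R_{r+1}=R_r[v_p]$.
There is an exact sequence
\[
\cdots\to\Tor_i^{R_r}(\Z\Omega,P)\xrightarrow{~\theta~}\Tor_i^{R_r}(\Z\Omega,P)\to\Tor_i^{R_{r+1}}(\Z\Omega,P)\to\Tor_{i-1}^{R_r}(\Z\Omega,P)\to\cdots
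\]
with $\theta=v_p\otimes1-1\otimes v_p$.
By induction on $r$, we need only show that $\theta$ is injective on $N:=\Z\Omega\otimes_{R_r}P$.

Decompose $N=\bigoplus_cN_c$, where $c$ ranges over the components of $\Omega$ under the monoid spanning $R_r$.
The element $v_p$ acts on this set of components without periodic points.
Indeed, a periodic point would give elements $\omega v_{p^sk}$ and $\omega v_l$ in one $\mcM_2$-component, with $s>0$ and with $k,l$ odd and prime to $p$.
This contradicts Lemma~\ref{lem:omega}(2).

Let $x\in N$ be nonzero.
Its support is finite, so it contains a component $c$ that is not the image under $v_p$ of any component in the support.
The $c$-coordinate of $\theta x$ is $-(1\otimes v_p)x_c$.
By Lemma~\ref{lem:transfer}(1), $F_p$ is $R_r$-linear, and $1\otimes F_p$ is a left inverse of $1\otimes v_p$ on $N$.
Hence $\theta x\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:colim}]
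Consider the $\G$-homology theory
\[
Z\longmapsto H^\G_*(Z\times E_\all\G,Z\times E_\fin\G;\ul\bL).
\]
Its value on $\G/H$ is $U_*(H)$.
By (FJ), its value on $E_\vc\G$ is $U_*(\G)$.
The $E^2$-term of the Atiyah--Hirzebruch spectral sequence for $E_\vc\G$ consists of the derived colimits of $U_q$ over the orbits with virtually cyclic isotropy.
Now $U_q$ vanishes on finite and on infinite cyclic groups, and these contain no infinite dihedral subgroup.
So, by Lemma~\ref{lem:groups}(1), the bar complex involves only objects of $\mcD(\G)$.
The spectral sequence reads
\[
E^2_{i,q}=H_i(\mcD(\G);U_q)~\Longrightarrow~U_{i+q}(\G).
\]
By \eqref{eq:tor} and Proposition~\ref{prop:tor}, the functors $2U_q$ and $U_q/2U_q$ have no higher derived colimits.
Hence neither does $U_q$, and the edge map is an isomorphism.
\end{proof}

To count actions, we also need to know that the colimit does not collapse.

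\begin{prop}\label{prop:infinite}
If $n\equiv2,3\pmod4$ and $\G$ contains an involution, then $U_{n+1}(\G)$ is infinite.
\end{prop}

\begin{proof}
Let $P=U_{n+1}(D)/2U_{n+1}(D)$.
By Theorem~\ref{thm:colim}, $\Z\Omega\otimes_RP$ is a quotient of $U_{n+1}(\G)$.
We first prove the following.

\smallskip
\noindent$(*)$ \emph{If $\omega\otimes u=0$ in $\Z\Omega\otimes_RP$, then there are an odd $k$, an $\eta\in\Omega$, and a $\mu\in\mcM_2$ such that $\omega v_k=\eta\mu$ and $\mu u=0$.}
\smallskip

Let $\Omega'$, $P'$, and $R'$ be obtained by inverting the central elements $v_k$ with $k$ odd, and let $\Lambda$ be the group these elements generate.
By Lemma~\ref{lem:transfer}(1), $P$ embeds in $P'$.
By Lemma~\ref{lem:omega}(2), $\Lambda$ permutes the $\mcM_2$-components $c$ of $\Omega'$ freely.
The group $\Z\Omega'\otimes_{R'}P'$ is the group of $\Lambda$-coinvariants of $\bigoplus_c\Z c\otimes_{R_0}P'$, so each summand injects into it.
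Hence $\omega\otimes u=0$ already in $\Z\Omega'\otimes_{R_0}P'$.
As $\Omega'$ is a direct limit of copies of $\Omega$, there is an odd $k$ with $\omega v_k\otimes u=0$ in $\Z\Omega\otimes_{R_0}P'$.
This element must vanish at a finite stage of the direct limit in Lemma~\ref{lem:omega}(1), which is the assertion~$(*)$.

Suppose $n\equiv3\pmod4$, so that $n\geqslant7$.
Every $\G_j$ has order two and $\Wh_0(C_2)=0$, so $X_0$ is the interior of a compact manifold.
As in Lemma~\ref{lem:completion}, each of its $m\geqslant1$ boundary components is doubly covered by a homotopy $(n-1)$-sphere, and thus has Euler characteristic~$1$.
A boundary has even Euler characteristic, so $m\geqslant2$.
The generators $a\in\G_1$ and $b\in\G_2$ are not conjugate, and they define an element $\omega=[a,b]$ by Lemma~\ref{lem:groups}(2).
For odd $k$ the involution $(ba)^ka$ is conjugate to $b$, so $\omega v_k\notin\Omega v_2$.
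Therefore $\mu\in\{1,\sigma\}$ in $(*)$, and the map $u\mapsto\omega\otimes u$ is injective.
By \eqref{eq:unil}, $P$ is infinite.

Suppose $n\equiv2\pmod4$, so that $\eps=+1$.
As $\G$ is infinite, an involution has a conjugate with a different fixed point.
So there is some $\omega\in\Omega$.
By $(*)$ and Lemma~\ref{lem:transfer}(2), the kernel of $u\mapsto\omega\otimes u$ is contained in the kernel of $1+\sigma$.
Brookman, Davis, and Khan \cite{BDK} computed the switch map $\sigma$.
In the coordinates
\[
\UNil_3(\Z;\Z,\Z)\cong\frac{t(\Z/4)[t]}{\{2f(t^2)-2f(t)\}}\times t(\Z/2)[t],
\]
it is $(x,y)\mapsto(x,\bar x+y)$, where $\bar x$ is the reduction of $x$ modulo~$2$.
Thus $1+\sigma$ has infinite image on $P$, and so does $u\mapsto\omega\otimes u$.
\end{proof}

\section{Calculation of the structure set}\label{sec:structures}

Write $[b]\in U_q(\G)$ for the image of an element $b\in L^h_q(\Z\G,w)$.
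By Theorem~\ref{thm:colim} and \eqref{eq:cappell}, the images of Cappell's subgroups generate $U_q(\G)$.
Hence
\begin{equation}\label{eq:lift}
\text{every element of $U_q(\G)$ has the form $[b]$ with $4b=0$.}
\end{equation}

Let $b\in L^h_{n+1}(\Z\G,w)$.
Since $L$-groups commute with direct limits, $b$ comes from the fundamental group of a compact connected codimension-zero submanifold $K\subset X_0$.
Wall realization gives a homotopy equivalence $K_b\to K$ that is a homeomorphism on the boundary.
Replace $K$ by $K_b$, pass to the $\G$-cover, and restore the singular points.
The result is a manifold $X_b$, homotopy equivalent to $X$, with $[X_b,\G]\in\mcS(\G)$.
Multiplying the normal bordism by a circle shows that
\begin{equation}\label{eq:wall}
\Theta[X_b,\G]=(b\times S^1)\cdot[\id_Y],
\end{equation}
where the dot is the action of $L^h_{n+2}(\Z G,w)$ on $\mcS^h_\TOP(Y,\bdry Y)$.
By Proposition~\ref{prop:theta}, the class $[X_b,\G]$ depends only on $b$.

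Let $i:\G\to G$ be the inclusion.

\begin{lem}\label{lem:structure}
There is an injection
\[
s:\mcS^h_\TOP(Y,\bdry Y)\longrightarrow U_{n+2}(\G)\oplus U_{n+1}(\G)
\]
that sends $(i_*a+b\times S^1)\cdot[\id_Y]$ to $([a],[b])$, for all $a\in L^h_{n+2}(\Z\G,w)$ and $b\in L^h_{n+1}(\Z\G,w)$.
\end{lem}

\begin{proof}
We follow the scheme of \cite[Sections~4--6]{CDK2}, with $G$ in place of $\G$.
Consider
\[
\mcS^h_\TOP(Y,\bdry Y)\to\mcS^h_{n+2}(Y,\bdry Y)\to\mcS^{per,h}_{n+2}(Y,\bdry Y)\to\mcS^{per,-\infty}_{n+2}(Y,\bdry Y).
\]
The last three terms are homotopy groups of cofibers of assembly maps, for the $1$-connective spectrum $\bL\langle1\rangle$ in the first case and for the periodic spectrum $\bL$ in the other two.
The first map is Ranicki's bijection \cite[Theorem~18.5]{Ranicki1}.
It carries Wall realization to the natural map from $L^h_{n+2}(\Z G,w)$.
The second map is injective, since $\dim Y=n+1$ implies $H_{n+2}(Y,\bdry Y;\bL/\bL\langle1\rangle)=0$.

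By the Rothenberg sequences, the third map is an isomorphism provided that
\[
\bigoplus_j\Wh_q(\G_j\times\Z)\longrightarrow\Wh_q(\G\times\Z)
\]
is an isomorphism on Tate cohomology $\widehat H^*(C_2;-)$ for all $q\leqslant0$.
For any group $H$, the involution interchanges the two $NK$-summands of $\Wh_q(H\times\Z)$, so their sum has no Tate cohomology.
The quotient by this sum is naturally $\Wh_q(H)\oplus\Wh_{q-1}(H)$.
On these quotients our map is an isomorphism, by Lemma~\ref{lem:groups}(4).
So the third map is an isomorphism.

It remains to calculate the last group.
By \cite[Theorem~B.1]{CDK1}, the assembly map of surgery theory for a connected space agrees naturally with the map in equivariant homology induced by sending its universal cover to a point.
Apply this to $Y$ and to each component of $\bdry Y$, as in \cite[Lemma~6.1]{CDK2}.
It identifies $\mcS^{per,-\infty}_*(Y,\bdry Y)$, compatibly with the maps from $L_*^{-\infty}(\Z G,w)$, with the relative $G$-homology of the left-hand square below:
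\[
\begin{array}{ccc}
\bdry\wt Y&\longrightarrow&\wt Y\\
\downarrow&&\downarrow\\
X_{sing}&\longrightarrow&\mathrm{pt}
\end{array}
\qquad\qquad
\begin{array}{ccc}
\bdry\wt Y&\longrightarrow&\wt Y\\
\downarrow&&\downarrow\\
X_{sing}\times\R&\longrightarrow&\R.
\end{array}
\]
In the right-hand square, $G$ acts on $\R$ through $\Z$, and we have chosen a $G$-map $\wt Y\to\R$.
For every group $H$, the Shaneson--Ranicki splitting \cite{Ranicki2} says that
\[
H^{H\times\Z}_{q}(\R;\ul\bL)=L^{-\infty}_q(\Z H,w)\oplus L^{-\infty}_{q-1}(\Z H,w)\longrightarrow L_q^{-\infty}(\Z[H\times\Z],w)
\]
is an isomorphism, given by $(a,b)\mapsto i_*a+b\times S^1$.
Applying this to $\G$ and to each $\G_j$, we see that the two squares have the same homology.

Consider the homotopy pushout of $X_{sing}\times\R\leftarrow\bdry\wt Y\to\wt Y$.
It is contractible, by Lemma~\ref{lem:completion}.
Its isotropy groups are finite, and every nontrivial finite subgroup fixes a line.
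So it is a model for $E_\fin G\simeq E_\fin\G\times\R$.
Since $\Z$ acts freely on $\R$, we conclude that
\begin{align*}
\mcS^{per,-\infty}_{n+2}(Y,\bdry Y)
&\cong H^G_{n+2}(E_\all\G\times\R,E_\fin\G\times\R;\ul\bL)\\
&\cong H^\G_{n+2}(E_\all\G\times S^1,E_\fin\G\times S^1;\ul\bL)
~\cong~U_{n+2}(\G)\oplus U_{n+1}(\G).
\end{align*}
By naturality of the last splitting, $i_*a+b\times S^1$ maps to $([a],[b])$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
By Proposition~\ref{prop:theta} and Lemma~\ref{lem:structure}, the composite $s\Theta$ is injective.
By \eqref{eq:wall}, $s\Theta[X_b,\G]=(0,[b])$.
Together with \eqref{eq:lift}, this shows that
\[
\bdry:U_{n+1}(\G)\longrightarrow\mcS(\G);\qquad[b]\longmapsto[X_b,\G]
\]
is well defined and injective.

Let $[M,\G]\in\mcS(\G)$.
By \eqref{eq:lift} we can write $s\Theta[M,\G]=([a],[b])$ with $4a=0$.
Since $s$ is injective,
\[
\Theta[M,\G]=i_*a\cdot\Theta[X_b,\G].
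\]
So, up to a marked $h$-cobordism of pairs, $Y_M$ is obtained from $Y_{X_b}$ by Wall realization of $i_*a$.
Pass to $4$-fold covers.
The surgery obstruction of the lifted normal bordism is the transfer of $i_*a$.
By the double coset formula, this is $4i_*a=0$.
Hence the $4$-fold covers of $Y_M$ and $Y_{X_b}$ are related by a marked $h$-cobordism of pairs.
These covers are again completions of $M$ and $X_b$, so $\Theta[M,\G]=\Theta[X_b,\G]$.
By Proposition~\ref{prop:theta}, $[M,\G]=\bdry[b]$.

Thus $\bdry$ is bijective.
Theorem~\ref{thm:colim} and \eqref{eq:cappell} identify its domain with the stated colimit.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:trichotomy}]
If (B) fails, apply Theorem~\ref{thm:main}(2).
Suppose (B) holds.
The colimit in Theorem~\ref{thm:main}(1) is countable.
It is zero if $n\equiv0,1\pmod4$, by \eqref{eq:unil}, and it is zero if $\G$ has no involution.
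In the remaining case it is infinite, by Proposition~\ref{prop:infinite}.
\end{proof}

\begin{rem}
The manifold $X_b$ coincides with $X$ near the singular set.
So under (B) and (FJ), the group $\G$ determines the germ of the action at every singular point.
In particular, if one element of $\mcS(\G)$ is locally linear, then all are.
\end{rem}

\section{Examples}\label{sec:examples}

Our examples come from the reflection trick of M.~Davis \cite[Section~11.1]{MDavis}.
To verify (FJ), we use the class of groups satisfying the Full Farrell--Jones Conjecture, which implies (FJ) for every $w$.
This class contains the $\CAT(0)$ groups \cite{BL,Wegner}.
It is closed under passing to subgroups, finite-index overgroups, and directed unions.
It also contains any group that maps to a member of the class in such a way that the preimages of all cyclic subgroups are members.
See \cite{Lueck} for these facts.

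\begin{lem}\label{lem:reflection}
Let $n\geqslant5$.
Let $H$ be a $\CAT(0)$ group, and let $E$ be a contractible cocompact $2$-dimensional $H$-CW complex whose non-free cells are vertices with isotropy of order two.
Suppose some homomorphism $w:H\to\{\pm1\}$ takes the value $(-1)^n$ on all involutions.
Then there is a group $\G$ that satisfies the hypotheses of Theorem~\ref{thm:main}(1) in dimension $n$, and also (C$'$i).
It has a retraction onto $H$ that is injective on finite subgroups.
\end{lem}

\begin{proof}
We thicken $E$ to a smooth $n$-manifold.
Replace each orbit of vertices $H/H_v$ by $H\times_{H_v}D^n$, where an involution acts by $-1$.
Orient the discs so that $H$ acts on orientations by $w$.
For each orbit of edges, attach a free orbit of $1$-handles compatibly with the orientations.
The attaching loops of the $2$-cells can be pushed into the boundary, and then embedded disjointly in its quotient by $H$.
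They preserve orientation, so their normal bundles are trivial, and we can attach free orbits of $2$-handles along them.
We obtain a contractible proper cocompact $H$-manifold $N$, with free action on $\bdry N$.

Choose a flag triangulation of $\bdry N/H$ with vertex set $V$, and lift it to a triangulation $L$ of $\bdry N$.
Let $W_L$ be the right-angled Coxeter group of $L$.
The reflection trick gives a contractible $n$-manifold $X$, tiled by copies of $N$, on which $W_L\rtimes H$ acts properly and cocompactly.
Let $\G$ be the kernel of the natural homomorphism $W_L\rtimes H\to(\Z/2)^V$.
Then $\G$ has finite index, contains $H$, and retracts onto $H$.
The isotropy groups of points of $\bdry N$ inject into $(\Z/2)^V$.
So the singular set of $\G$ consists of the translates of the singular points of $N$.
It is discrete, the action is linear near it, and the retraction is injective on isotropy groups.
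This gives (C$'$i), and it gives (B) by Proposition~\ref{prop:singular}(1).

For (FJ), it suffices to treat $W_L$ and the groups $W_L\rtimes\langle t\rangle$, where $t\in H$ has infinite order.
The first is a directed union of finitely generated right-angled Coxeter groups, which are $\CAT(0)$.
The second is a directed union of groups $W_K\rtimes\langle t\rangle$, where $K$ is a full subcomplex of $L$ on which $\langle t\rangle$ acts cocompactly.
After replacing $t$ by a power, $K$ is the union of the translates of a finite full subcomplex $K_0$ that is disjoint from $t^iK_0$ for $|i|\geqslant2$.
Then $W_K\rtimes\langle t\rangle$ is an HNN extension of $W_{K_0}$ along two special subgroups.
Their Davis complexes are convex in that of $W_{K_0}$, so the extension is $\CAT(0)$ by equivariant gluing \cite[Chapter~II.11]{BH}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
(1) Let $H=D*_{D_3}D'$ be the double of $D=D_\infty$ along its index-three subgroup $D_3$.
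It acts on its Bass--Serre tree $T$, and on $\R$ through the folding map $H\to D$.
The action on $T\times\R$ is proper and cocompact, so $H$ is $\CAT(0)$.
Its nontrivial finite subgroups have order two.
A reflection of $D$ fixes exactly one coset of $D_3$.
So an involution of $H$ fixes exactly one edge of $T$, and hence an arc in $T\times\R$.
These arcs are disjoint, and collapsing each to a point gives a complex $E$ as in Lemma~\ref{lem:reflection}.
The character $w$ is pulled back from $D$.

Let $\rho:\G\to H$ be the resulting group and retraction.
The composite $\G\to H\to D\to C_2$, sending reflections to the generator, has torsion-free kernel.
So (A) holds.

Suppose $D$ is contained in an infinite dihedral subgroup $\widehat D$ of $\G$.
The kernel of $\rho|_{\widehat D}$ is a finite normal subgroup, so it is trivial.
The group $\rho(\widehat D)$ contains $D$ with finite index, so it fixes a vertex of $T$.
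But $D$ fixes only the vertex of which it is the full stabilizer.
Hence $\widehat D=D$.
Thus $D$ is maximal in $\G$, and so is $D'$.
They are not conjugate in $H$, and therefore not in $\G$.
Both contain $D_3$, so (C$'$ii) fails.

If $n\equiv2,3\pmod4$, choose $u\in U_{n+1}(D_3)$ not divisible by two.
By Lemma~\ref{lem:transfer}(1), it induces nonzero elements in the two summands indexed by $D$ and $D'$.
These elements have the same image in $U_{n+1}(\G)$, and hence in $\mcS(\G)$.

(2) Burger and Mozes \cite{BM} constructed a finite nonpositively curved square complex whose fundamental group $\Pi$ is infinite and simple.
Choose a closed geodesic in it, of length $\ell$.
Take a hyperbolic annulus with one cone point of order two and with two geodesic boundary circles of length $\ell$.
Glue both circles to the geodesic.
Let $H$ be the fundamental group of the resulting graph of groups.
By equivariant gluing, $H$ acts properly and cocompactly on a $\CAT(0)$ $2$-complex whose only singular points are the lifts of the cone point.

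In any finite quotient of $H$, the subgroup $\Pi$ dies.
So both boundary loops of the annulus die, and so does the involution at the cone point, which is a product of their conjugates.
Thus every subgroup of finite index in $H$ contains an involution.
For even $n$, apply Lemma~\ref{lem:reflection} with $w$ trivial.
The resulting group contains $H$, so it is not virtually torsion-free.
\end{proof}

\end{document}
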